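\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[round]{natbib}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Minimax Regret Bounds\\ for Infinite-Memory Logistic Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider log-loss prediction of a binary sequence driven by an unknown linear filter of independent random signs, where the filter weight at lag $j$ lies in $[-r_j,r_j]$. Aggarwal (2026) proved that if $\sum_jr_j\le B$, the minimax regret over $T$ rounds is at least $c_*\Gamma_T(r)/\max\{1,B^2\}$ and at most $\frac12\Gamma_T(r)$, with $\Gamma_T(r)=\sum_{j\le T}\log(1+(T-j+1)r_j^2)$ and $c_*\approx0.0074$. The lower bound there goes through mutual information and the spectrum of a random Gram matrix. We give a self-contained proof that uses no matrices. In each round we correlate the prediction error with one explicit random variable and apply the Cauchy--Schwarz inequality. The resulting bound is a sum over lags, and adding the rounds produces the logarithms. The argument also raises $c_*$ to $1/87$, replaces $B^2$ by $\sum_{j\le T}r_j^2$, and yields the criterion for $\frac12$ to be the exact leading constant, which was originally derived from a separate lower bound.
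\end{abstract}

\noindent\textbf{Keywords:} minimax regret, logarithmic loss, infinite memory, van Trees inequality, Bayesian mixtures

\section{Introduction}\label{sec:intro}
A forecaster whose target depends on the whole past of an input stream meets one new unknown coefficient in every round. Some of these coefficients are worth estimating, while others are too small, or enter too late, to matter. \citet{aggarwal2026} determined their total cost in a logistic model. We show that this result follows from a short second-moment calculation.

The model has inputs $U_1,U_2,\ldots$, which are independent and uniform on $\{-1,1\}$, and binary marks generated by
\begin{equation}
 \Pp_\theta(Y_{t+1}=1\mid U_{1:t},Y_{1:t})=\sigma(L_t(\theta)),\qquad
 L_t(\theta)=\sum_{j=1}^t\theta_jU_{t+1-j},\qquad \sigma(z)=\frac1{1+e^{-z}}. \label{eq:model}
\end{equation}
The forecaster knows an \emph{envelope} $r$ such that $|\theta_j|\le r_j$ for all $j$. Let $\cR_T(r)$ be the minimax expected excess log loss over $T$ rounds, defined in Section~\ref{sec:setup}. Lag $j\le T$ is present in $n_{T,j}=T-j+1$ of these rounds. Theorem~1 of \citet{aggarwal2026} states that, whenever $\sum_jr_j\le B$,
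\begin{equation}
 \frac{c_*}{\max\{1,B^2\}}\,\Gamma_T(r)\le\cR_T(r)\le\frac12\Gamma_T(r),
 \qquad \Gamma_T(r)=\sum_{j=1}^T\log(1+n_{T,j}r_j^2), \label{eq:original}
\end{equation}
where $c_*=2\pi^{-2}\sigma'(1)^2(1-1/(2\pi^2))$, and that one Gaussian mixture achieves the upper bound at all horizons. Theorem~\ref{thm:main} below contains this statement.

\paragraph{The lower bound.}
By Pinsker's inequality it is enough to bound the squared error of the predicted probability in each round. The van Trees method does so by correlating the error with a linear combination of the scores of the coefficients. The original proof fixes the inputs and uses the best combination, which involves the inverse of a Fisher information matrix. Summing over rounds then gives a random log-determinant, and its expectation requires a separate spectral analysis.

We use an explicit combination instead of the best one, and we average over the inputs from the start. In round $t$, the score of lag $j$ is multiplied by a deterministic weight and by the sign $U_{t+1-j}$ that currently occupies that lag. An earlier round $i$ then enters the second moment through the products $U_{t+1-j}U_{i+1-j}$, $j\le i$. These products are orthonormal, although the input windows of the two rounds overlap. Hence the lags separate, and there is no remainder to control.

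\paragraph{The upper bound.}
Here we keep the original predictor and reach the same estimate by a shorter route. Jensen's inequality bounds the regret by the negative logarithm of a Gaussian integral, which factors over the lags. No auxiliary distribution has to be chosen.

\paragraph{Contributions.}
\begin{enumerate}
\item Lemma~\ref{lem:round} bounds the error in a single round by a sum over lags. It replaces the matrix van Trees inequality, the information inequality and the log-determinant estimate of \citet[Lemmas~4--6]{aggarwal2026}.
\item Theorem~\ref{thm:main} gives \eqref{eq:original} with a larger constant and with $\sum_{j\le T}r_j^2$ in place of $B^2$. In particular, $\cR_T(r)$ has order $\Gamma_T(r)$ for every square-summable envelope.
\item Corollary~\ref{cor:leading} deduces from the same inequalities when $\cR_T(r)\sim\frac12\Gamma_T(r)$.
\end{enumerate}

\subsection{Related work}
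The closest work is \citet{aggarwal2026}. Besides the statement and the predictor, we take from it the plan of shrinking the envelope and combining Pinsker's inequality with a van Trees bound in each round. That paper also uses orthogonality of shifted sign products, in order to compute the variances of the entries of its Gram matrix. Our new step is the choice of the test variable \eqref{eq:test}, for which this orthogonality finishes the proof. Table~\ref{tab:comparison} compares the two arguments.

\begin{table}[t]
\centering
\caption{Steps of the two proofs of the lower bound.}\label{tab:comparison}
\smallskip\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.18\textwidth}>{\raggedright\arraybackslash}p{0.45\textwidth}>{\raggedright\arraybackslash}p{0.29\textwidth}@{}}
\toprule
Step & \citet{aggarwal2026} & This paper\\
\midrule
Reduction & Mutual information, conditioning on the inputs, Pinsker & Pinsker\\
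\addlinespace
One round & van Trees with an inverse Fisher matrix & van Trees with one test variable\\
\addlinespace
Sum over rounds & Telescoping determinants & Harmonic sums\\
\addlinespace
Random inputs & Orthogonality, two Frobenius bounds, an operator-norm event, expansion of the log-determinant & Orthogonality\\
\bottomrule
\end{tabular}
\end{table}

Integration by parts followed by Cauchy--Schwarz is the standard proof of the van Trees inequality; weighted and multivariate forms are developed by \citet{bobrovsky1987} and \citet{gilllevit1995}. \citet{gaillard2019} apply the inequality round by round, with Beta priors, to online linear regression. Their features are independent random coordinate vectors. For regression with independent covariates, convexity allows the sample covariance in such lower bounds to be replaced by its mean \citep[see][]{mourtada2022}. That step needs the new covariate to be independent of the old ones, which fails for lagged inputs; our test variable achieves the same effect.

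The mixture inequality in Lemma~\ref{lem:mixture} is classical \citep{barron1987,haussleropper1997}. It is the optimized form of the variational bound used by \citet{kakadeng2005} and \citet{aggarwal2026}. We prove all the lemmas that we use, quoting only textbook inequalities.

\section{Model and Main Result}\label{sec:setup}
We use natural logarithms and denote relative entropy by $\KL$. The function $\psi(z)=\log(1+e^z)$ satisfies $\psi'=\sigma$ and $0<\psi''\le\frac14$.

\paragraph{The source.}
Put $X_t=(U_t,Y_t)$, where $Y_1$ is an independent fair bit. Any real sequence $\theta$ defines a law $\Pp_\theta$ under which the marks are independent given the inputs and obey \eqref{eq:model}. Thus the probability of a trajectory $X_{1:t}$ is
\begin{equation}
 2^{-t-1}\prod_{i=1}^{t-1}\exp\bigl\{Y_{i+1}L_i(\theta)-\psi(L_i(\theta))\bigr\}. \label{eq:likelihood}
\end{equation}
Let $P_{\theta,T}$ be the law of $X_{1:T+1}$. An envelope is any sequence $r$ of nonnegative numbers, and $\Theta_r=\prod_{j\ge1}[-r_j,r_j]$.

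\paragraph{Regret.}
In round $t$, a predictor $Q$ sees $X_{1:t}$ and announces a distribution $q_t(\cdot\mid X_{1:t})$ for $X_{t+1}$. Together with the uniform law for $X_1$, these distributions define a law $Q_T$ for $X_{1:T+1}$. We set
\[
 \Reg_T(Q;\theta)=\E_\theta\sum_{t=1}^T\log\frac{\Pp_\theta(X_{t+1}\mid X_{1:t})}{q_t(X_{t+1}\mid X_{1:t})},
 \qquad \cR_T(r)=\inf_Q\sup_{\theta\in\Theta_r}\Reg_T(Q;\theta).
\]
Lemmas~\ref{lem:pinsker}--\ref{lem:mixture} are standard. Each takes a few lines to prove, which we do in Appendix~\ref{app:base}.

\begin{Lem}[Regret and squared error]\label{lem:pinsker}
Let $\widehat p_t$ be the probability that $q_t(\cdot\mid X_{1:t})$ gives to $\{Y_{t+1}=1\}$. Then
\[
 \Reg_T(Q;\theta)=\KL(P_{\theta,T}\|Q_T)\ge2\sum_{t=1}^T\E_\theta\bigl(\widehat p_t-\sigma(L_t(\theta))\bigr)^2 .
\]
\end{Lem}

\paragraph{The main theorem.}
Write $s_j=n_{T,j}r_j^2$ and $b_T(r)=\sum_{j\le T}r_j^2$.

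\begin{Thm}[Minimax regret for an arbitrary envelope]\label{thm:main}
For all envelopes $r$ and all $T\ge1$,
\begin{equation}
 \frac{\Gamma_T(r)}{87\max\{1,b_T(r)\}}\le\cR_T(r)\le\frac12\Gamma_T(r). \label{eq:main}
\end{equation}
The Bayesian mixture with prior $\bigotimes_{j\ge1}N(0,r_j^2)$, where $N(0,0)$ is the point mass at zero, satisfies the upper bound for all $T$ simultaneously.
\end{Thm}

This implies \eqref{eq:original}. Indeed, $\sum_jr_j\le B$ gives $b_T(r)\le B^2$, while $\sigma'(1)=(2+e+e^{-1})^{-1}<\frac15$ and $\pi^2>9$ give $c_*<\frac2{225}<\frac1{87}$.

\paragraph{Comparing two sources.}
The upper bound needs one fact about the model, which is the upper half of Lemma~2 of \citet{aggarwal2026}.

\begin{Lem}[Quadratic bound on relative entropy]\label{lem:pairwise}
For all real sequences $\theta$ and $v$,
\[
 \KL(P_{\theta,T}\|P_{v,T})\le\frac18\sum_{j\le T}n_{T,j}(v_j-\theta_j)^2 .
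\]
\end{Lem}

\section{Proof of the Main Theorem}\label{sec:proof}
We treat the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:round} contains the main estimate, for a single round, and Section~\ref{sec:lower} adds up the rounds.

\subsection{Upper bound}\label{sec:upper}
For a prior $\Pi$ on real sequences, let $Q^\Pi$ predict with the conditional probabilities of the process law $\int\Pp_v\,\Pi(dv)$. This definition involves no horizon, and $Q^\Pi_T=\int P_{v,T}\,\Pi(dv)$ for every $T$.

\begin{Lem}[Regret of a mixture]\label{lem:mixture}
For every $\Pi$ and every $\theta$,
\[
 \Reg_T(Q^\Pi;\theta)\le-\log\int e^{-\KL(P_{\theta,T}\|P_{v,T})}\,\Pi(dv).
\]
\end{Lem}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Take $\Pi=\bigotimes_jN(0,r_j^2)$ and $\theta\in\Theta_r$. Lemmas~\ref{lem:pairwise} and~\ref{lem:mixture} reduce the problem to one-dimensional Gaussian integrals:
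\[
 \Reg_T(Q^\Pi;\theta)\le-\sum_{j\le T}\log\E_{v_j\sim N(0,r_j^2)}\,e^{-n_{T,j}(v_j-\theta_j)^2/8}
 =\frac12\sum_{j\le T}\Bigl[\log\Bigl(1+\frac{s_j}4\Bigr)+\frac{n_{T,j}\theta_j^2}{4+s_j}\Bigr].
\]
The last fraction is at most $u_j=s_j/(4+s_j)\in[0,1)$. Moreover $1+s_j/4=(1+s_j)/(1+3u_j)$, and $\log(1+3u_j)\ge u_j\log4\ge\frac43u_j$ by concavity. Therefore
\begin{equation}
 \Reg_T(Q^\Pi;\theta)\le\frac12\Gamma_T(r)-\frac16\sum_{j\le T}\frac{s_j}{4+s_j}, \label{eq:upper}
\end{equation}
which is at most $\frac12\Gamma_T(r)$.
\end{proof}

\subsection{The prediction error in one round}\label{sec:round}
Let $\xi_1,\ldots,\xi_T$ be independent of each other and of the inputs, with density $f(x)=\frac{15}{16}(1-x^2)^2$ on $(-1,1)$. The function $h=f'/f$ is odd and $h(x)^2f(x)=15x^2$, so integrating polynomials gives
\begin{equation}
 \E\xi_j^2=\tfrac17,\qquad \E h(\xi_j)=0,\qquad \E h(\xi_j)^2=10. \label{eq:prior}
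\end{equation}
Set $\theta_j=r_j\xi_j$ for $j\le T$ and $\theta_j=0$ for $j>T$, so that $\theta\in\Theta_r$. In the rest of Section~\ref{sec:proof}, $\E$ averages over $\xi$ and over data drawn from $\Pp_\theta$. We abbreviate $L_t=L_t(\theta)$ and $p_t=\sigma(L_t)$.

\begin{Lem}[Error in one round]\label{lem:round}
Suppose that $b=b_T(r)\le1$. For every $1\le t\le T$ and every real function $\widehat p$ of $X_{1:t}$,
\[
 \E(\widehat p-p_t)^2\ge\frac14\Bigl(1-\frac b{14}\Bigr)D_t,
 \qquad\text{where}\quad D_t=\sum_{j=1}^t\frac{r_j^2}{40+(t-j)r_j^2}.
\]
\end{Lem}

\begin{proof}
Let $\varphi$ be the joint density of $(\xi,X_{1:t})$, that is, $\prod_jf(\xi_j)$ times \eqref{eq:likelihood}. With $\eps_i=Y_{i+1}-p_i$, the score of lag $j\le t$ is
\[
 S_j=\frac{\partial\log\varphi}{\partial\xi_j}=h(\xi_j)+r_j\sum_{i=j}^{t-1}\eps_iU_{i+1-j}.
\]
We correlate the error $\widehat p-p_t$ with
\begin{equation}
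 V=\sum_{j=1}^ta_jU_{t+1-j}S_j,\qquad a_j=\frac{r_j}{40+(t-j)r_j^2}. \label{eq:test}
\end{equation}

\emph{The correlation.} For each of the finitely many values $x$ of $X_{1:t}$, both $\widehat p$ and $U_{t+1-j}$ are constants, and $\varphi$ is a smooth function of $\xi\in[-1,1]^T$ that vanishes at $\xi_j=\pm1$. Integration by parts in $\xi_j$ gives
\[
 \E\bigl[(\widehat p-p_t)U_{t+1-j}S_j\bigr]
 =\sum_x\int(\widehat p-p_t)U_{t+1-j}\frac{\partial\varphi}{\partial\xi_j}\,d\xi
 =\E\Bigl[U_{t+1-j}\frac{\partial p_t}{\partial\xi_j}\Bigr]=r_j\,\E\sigma'(L_t).
\]
Since $4\sigma'(z)=1-\tanh^2(z/2)\ge1-z^2/4$ and $\E L_t^2\le b/7$, we have $4\,\E\sigma'(L_t)\ge1-b/28$. Multiplying by $a_j$ and summing,
\begin{equation}
 \E\bigl[(\widehat p-p_t)V\bigr]\ge\frac14\Bigl(1-\frac b{28}\Bigr)D_t. \label{eq:correlation}
\end{equation}

\emph{The second moment.} Group the terms of $V$ by rounds:
\[
 V=\sum_{j=1}^ta_jU_{t+1-j}h(\xi_j)+\sum_{i=1}^{t-1}\eps_iC_i,
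 \qquad C_i=\sum_{j=1}^ia_jr_j\,U_{t+1-j}U_{i+1-j}.
\]
By \eqref{eq:prior}, the first sum has second moment $10\sum_ja_j^2$. Given $\xi$ and the inputs, that sum and all the $C_i$ are fixed, while the $\eps_i$ are independent and centered with variances at most $\frac14$. Hence $\E V^2\le10\sum_ja_j^2+\frac14\sum_i\E C_i^2$.

For $j<k\le i<t$, the product $U_{t+1-j}U_{i+1-j}U_{t+1-k}U_{i+1-k}$ has mean zero, because its first index is strictly larger than the other three. Thus $\E C_i^2=\sum_{j\le i}a_j^2r_j^2$. Lag $j$ occurs in $t-j$ of these sums, so
\begin{equation}
 \E V^2\le\frac14\sum_{j=1}^ta_j^2\bigl(40+(t-j)r_j^2\bigr)=\frac14D_t. \label{eq:second}
\end{equation}

The lemma is trivial if $D_t=0$. Otherwise \eqref{eq:correlation}, \eqref{eq:second} and the Cauchy--Schwarz inequality give $\E(\widehat p-p_t)^2\ge\frac14(1-b/28)^2D_t\ge\frac14(1-b/14)D_t$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}
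\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $b=b_T(r)$ and assume first that $b\le1$. The worst-case regret of a predictor is at least its average under the prior of Section~\ref{sec:round}. Apply Lemmas~\ref{lem:pinsker} and~\ref{lem:round}, put $m=t-j$, and bound each decreasing sum below by an integral:
\[
 \cR_T(r)\ge\frac12\Bigl(1-\frac b{14}\Bigr)\sum_{j=1}^T\sum_{m=0}^{n_{T,j}-1}\frac{r_j^2}{40+mr_j^2}
 \ge\frac12\Bigl(1-\frac b{14}\Bigr)\sum_{j=1}^T\log\Bigl(1+\frac{s_j}{40}\Bigr).
\]
For arbitrary $b$, let $0<\lambda\le1/\max\{1,b\}$. Then $\Theta_{\sqrt\lambda r}\subseteq\Theta_r$ and $b_T(\sqrt\lambda r)=\lambda b\le1$, so the case just proved yields
\begin{equation}
 \cR_T(r)\ge\frac12\Bigl(1-\frac{\lambda b}{14}\Bigr)\sum_{j=1}^T\log\Bigl(1+\frac{\lambda s_j}{40}\Bigr). \label{eq:lower}
\end{equation}
By concavity, $\log(1+\mu s)\ge\mu\log(1+s)$ for $\mu\in[0,1]$ and $s\ge0$. The right side of \eqref{eq:lower} is therefore at least $\frac{13}{28}\cdot\frac\lambda{40}\Gamma_T(r)\ge\frac\lambda{87}\Gamma_T(r)$. Choose $\lambda=1/\max\{1,b\}$.
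\end{proof}

\section{The Leading Constant}\label{sec:leading}
The proof of Theorem~\ref{thm:main} is complete. As a by-product, the factor in front of the sum in \eqref{eq:lower} tends to $\frac12$ as $\lambda\to0$. This recovers the equivalence in Theorem~2 of \citet{aggarwal2026} under a weaker assumption, without the maximum-likelihood and entropy estimates used there. Let $d_T(r)=\sum_{j\le T}\min\{1,s_j\}$.

\begin{Cor}[When one half is exact]\label{cor:leading}
Let $r=r^{(T)}$ be allowed to vary with $T$. Suppose that $b_T(r)\le M$ for a constant $M\ge1$ and that $\Gamma_T(r)>0$ for large $T$. Then $\cR_T(r)\sim\frac12\Gamma_T(r)$ if and only if $d_T(r)=o(\Gamma_T(r))$.
\end{Cor}

\begin{proof}
Since $s/(4+s)\ge\frac15\min\{1,s\}$, inequality \eqref{eq:upper} gives $\cR_T(r)\le\frac12\Gamma_T(r)-\frac1{30}d_T(r)$. So the condition is necessary. For sufficiency, fix $\lambda\in(0,1/M]$. For $s\ge0$,
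\[
 \log(1+s)-\log(1+\lambda s/40)\le\min\{s,\log(40/\lambda)\}\le\log(40/\lambda)\min\{1,s\},
\]
and \eqref{eq:lower} gives
\[
 \cR_T(r)\ge\frac12\Bigl(1-\frac{\lambda M}{14}\Bigr)\bigl(\Gamma_T(r)-d_T(r)\log(40/\lambda)\bigr).
\]
Divide by $\Gamma_T(r)$, let $T\to\infty$, and then let $\lambda\to0$.
\end{proof}

For a fixed nonzero envelope with finite support, $d_T(r)$ is bounded and $\Gamma_T(r)\to\infty$. Hence no number below $\frac12$ can serve in the upper bound of \eqref{eq:main}.

\section{Conclusion}
The lower bound for logistic prediction from lagged signs does not require the Gram matrix of the inputs to be close to its mean. Once each score is multiplied by the current input at its lag, orthogonality separates the lags, and each lag contributes a harmonic sum. The size of the envelope matters only through the second moment of the log-odds, which is why square summability suffices. We have not determined the best constant in the lower bound or its best dependence on $b_T(r)$.

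\section*{AI Disclosure}
The proofs and the text of this paper were produced by an AI system.

\appendix
\section{Proofs of Lemmas~\ref{lem:pinsker}--\ref{lem:mixture}}\label{app:base}

\subsection{Proof of Lemma~\ref{lem:pinsker} (regret and squared error)}
The logarithms in the definition of regret add up to $\log(P_{\theta,T}/Q_T)(X_{1:T+1})$, which gives the equality. Given $X_{1:t}$, the mean of the $t$-th logarithm is the relative entropy between the true and the announced law of $X_{t+1}$. Pinsker's inequality states that $\KL(P\|P')\ge2(P(A)-P'(A))^2$ for all laws $P,P'$ and events $A$ \citep[Lemma~11.6.1]{coverthomas2006}. Apply it with $A=\{Y_{t+1}=1\}$.\qed

\subsection{Proof of Lemma~\ref{lem:pairwise} (quadratic bound on relative entropy)}
Let $\Delta_t=L_t(v)-L_t(\theta)$. Given the inputs, $Y_{t+1}$ has mean $\psi'(L_t(\theta))$ under $\Pp_\theta$. By \eqref{eq:likelihood} and Taylor's theorem with $\psi''\le\frac14$,
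\[
 \KL(P_{\theta,T}\|P_{v,T})=\sum_{t=1}^T\E_\theta\bigl[\psi(L_t(v))-\psi(L_t(\theta))-\psi'(L_t(\theta))\Delta_t\bigr]\le\frac18\sum_{t=1}^T\E_\theta\Delta_t^2 .
\]
Here $\E_\theta\Delta_t^2=\sum_{j\le t}(v_j-\theta_j)^2$, and lag $j$ occurs for $n_{T,j}$ values of $t$.\qed

\subsection{Proof of Lemma~\ref{lem:mixture} (regret of a mixture)}
All the laws involved are strictly positive on a finite set. For each $v$, Jensen's inequality gives
\[
 e^{\KL(P_{\theta,T}\|Q^\Pi_T)-\KL(P_{\theta,T}\|P_{v,T})}
 =\exp\Bigl(\E_\theta\log\frac{P_{v,T}(X_{1:T+1})}{Q^\Pi_T(X_{1:T+1})}\Bigr)
 \le\E_\theta\frac{P_{v,T}(X_{1:T+1})}{Q^\Pi_T(X_{1:T+1})}.
\]
The right side integrates to $1$ against $\Pi(dv)$. Take logarithms after integrating and use the equality in Lemma~\ref{lem:pinsker}.\qed

\end{document}
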